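\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\val}[1]{\lVert #1\rVert}

\begin{document}

\title{Continuum many maximal congruential logics of neighborhood frames: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gyenis and Krawczyk \cite{GK} that continuum many C-Post complete modal logics are logics of countable neighborhood frames. The frames are explicit, with two or three neighborhoods at each world, and the argument uses neither topology nor the theory of varieties.
\end{abstract}

\section{The problem}

By a theorem of Makinson \cite{Makinson}, only two logics are maximal among the consistent normal modal logics, and both interpret $\Box$ as a truth function. Congruential logics behave differently. Humberstone \cite{Humberstone} found consistent ones without a consistent truth-functional extension, and Fritz \cite[Theorem 4.1]{Fritz} showed that continuum many are maximal consistent, or \emph{C-Post complete}. Fritz also obtained infinitely many such logics from finite neighborhood frames, and asked how many C-Post complete logics are neighborhood complete \cite[p.~293]{Fritz}.

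Gyenis and Krawczyk \cite[Theorem 2.3]{GK} proved that the answer is $2^{\aleph_0}$. Their idea is to find a powerset algebra which satisfies the same equations as its zero-generated subalgebra. They achieve this by making the modal operation continuous on the Cantor space. The operation is prescribed along three convergent sequences and extended by a topological lemma. Simplicity of the subalgebra is then proved by a descent along one of the sequences, and maximality follows from a lemma on minimal varieties.

We keep their idea, but dispense with continuity. This lets us use an operation of a much plainer kind, which Gyenis, Moln\'ar and \"Ozt\"urk \cite[Theorem 3.1]{GMO} defined on the finite and cofinite subsets of $\omega$ to obtain continuum many minimal discriminator varieties. Our operation is the dual of theirs, with a slightly shorter coding of the parameter, and is defined on all subsets of $\omega$. In particular, properties (a) and (b) below appear in dual form in their proof. The use of variable-free formulas to establish Post completeness is classical, see Segerberg \cite{Segerberg}.

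What we add is an elementary passage from arbitrary sets to finite and cofinite ones (Claim \ref{instance}). Given a countermodel to a formula, we pick a large world $m$ and let all later worlds copy the values of the variables at $m$. The result is still a countermodel, and in it every variable can be replaced by a variable-free formula. Maximality then takes one application of the congruentiality rule. None of the results mentioned above is assumed in the proof.

\paragraph{Preliminaries.}
Formulas are built from countably many variables by means of $\bot$, $\neg$, $\wedge$ and $\Box$, with the usual abbreviations. A \emph{congruential modal logic} is a set of formulas that contains the tautologies and is closed under modus ponens, uniform substitution, and the rule leading from $\varphi\leftrightarrow\psi$ to $\Box\varphi\leftrightarrow\Box\psi$. It is \emph{consistent} if it omits $\bot$, and \emph{C-Post complete} if it is maximal among the consistent congruential modal logics.

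A \emph{neighborhood frame} $\F=\langle W,N\rangle$ consists of a nonempty set $W$ and a map $N:W\to\wp(\wp(W))$. To give $N$ is the same as to give an arbitrary operation $f:\wp(W)\to\wp(W)$, the two being related by $X\in N(w)$ iff $w\in f(X)$. An \emph{evaluation} $V$ assigns subsets of $W$ to the variables. The \emph{value} $\val{\varphi}_V\subseteq W$ of a formula is computed from $V$ by reading $\bot$, $\neg$, $\wedge$ and $\Box$ as $\emptyset$, complement, intersection and $f$. The value of a variable-free formula does not depend on $V$. The \emph{logic of} $\F$ consists of the formulas whose value is $W$ under all evaluations; it is always a consistent congruential modal logic. A logic is \emph{neighborhood complete} if it is an intersection of logics of frames.

\section{The solution}

\begin{theorem}[Gyenis and Krawczyk]\label{main}
The number of congruential modal logics that are C-Post complete and neighborhood complete is $2^{\aleph_0}$. Moreover, there are $2^{\aleph_0}$ such logics each of which is the logic of one countable neighborhood frame.
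\end{theorem}

\begin{proof}
The language is countable, so there are at most $2^{\aleph_0}$ logics. For $S\subseteq\omega$ define $f_S:\wp(\omega)\to\wp(\omega)$ by
\begin{equation}\label{def}
f_S(X)=
\begin{cases}
\omega & \text{if } X=\omega,\\
\{0\} & \text{if } X=\emptyset,\\
\{n+1\} & \text{if } X=\{n\},\\
\{n\} & \text{if } X=\omega\setminus\{n\} \text{ and } n\in S,\\
\emptyset & \text{otherwise.}
\end{cases}
\end{equation}
Let $\F_S$ be the corresponding neighborhood frame on $\omega$, and let $\Lambda_S$ be its logic. Two properties can be read off from \eqref{def}.
\begin{itemize}
\item[(a)] The formula $\Box^{n+1}\bot$ has value $\{n\}$. Taking Boolean combinations, every finite or cofinite set is the value of a variable-free formula.
\item[(b)] $f_S(\omega)=\omega$, and $X\cap f_S(X)=\emptyset$ whenever $X\neq\omega$.
\end{itemize}

\begin{claim}\label{instance}
Every formula $\varphi\notin\Lambda_S$ has a variable-free substitution instance whose value is not $\omega$.
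\end{claim}

\begin{proof}[Proof of Claim \ref{instance}]
For $m\in\omega$ and $X\subseteq\omega$ put
\[
h_m(X)=\{k\in\omega:\min(k,m)\in X\}.
\]
This set is finite or cofinite, and it agrees with $X$ on $\{0,\dots,m\}$. Being a preimage map, $h_m$ preserves the Boolean operations. We check that, for each fixed $X$,
\begin{equation}\label{commute}
f_S(h_m(X))=f_S(X)=h_m(f_S(X))\qquad\text{for all sufficiently large } m.
\end{equation}
A finite or cofinite set is fixed by $h_m$ for all large $m$. This gives the second equality for every $X$, and the first for finite or cofinite $X$. Any other $X$ has two members and two non-members in $\{0,\dots,m\}$ once $m$ is large. Then both $X$ and $h_m(X)$ fall under the last case of \eqref{def}, and the first equality holds again.

Now choose $V$ and $w$ with $w\notin\val{\varphi}_V$. As $\varphi$ has finitely many subformulas $\psi$, there is one $m\geq w$ for which the equalities in \eqref{commute} hold for all the sets $X=\val{\psi}_V$. Let $U(p)=h_m(V(p))$ for each variable $p$. By induction,
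\[
\val{\psi}_U=h_m(\val{\psi}_V)\qquad\text{for every subformula $\psi$ of $\varphi$}:
\]
the Boolean steps hold because $h_m$ preserves the Boolean operations, and the step for $\Box$ is \eqref{commute}. Since $w\leq m$, we get $w\notin\val{\varphi}_U$. By (a), we can substitute for each variable $p$ a variable-free formula with value $U(p)$. The resulting instance of $\varphi$ has value $\val{\varphi}_U\neq\omega$.
\end{proof}

\begin{claim}\label{maximal}
$\Lambda_S$ is C-Post complete.
\end{claim}

\begin{proof}[Proof of Claim \ref{maximal}]
Let $\Lambda\supsetneq\Lambda_S$ be a congruential modal logic. By Claim \ref{instance} and closure under substitution, $\Lambda$ contains a variable-free formula $\alpha$ whose value is not $\omega$. By (b), the formulas $\Box\top$ and $\neg(\alpha\wedge\Box\alpha)$ are in $\Lambda_S$, hence in $\Lambda$. From $\alpha\leftrightarrow\top\in\Lambda$ we obtain $\Box\alpha\leftrightarrow\Box\top\in\Lambda$, and so $\Box\alpha\in\Lambda$. Thus $\Lambda$ contains both $\alpha\wedge\Box\alpha$ and its negation, and is inconsistent.
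\end{proof}

\begin{claim}\label{distinct}
The map $S\mapsto\Lambda_S$ is injective.
\end{claim}

\begin{proof}[Proof of Claim \ref{distinct}]
By (a) and \eqref{def}, the value of $\Box\neg\Box^{n+1}\bot$ is $\{n\}\cap S$. Hence $\neg\Box\neg\Box^{n+1}\bot\in\Lambda_S$ iff $n\notin S$.
\end{proof}

By Claims \ref{maximal} and \ref{distinct}, the countable frames $\F_S$ have $2^{\aleph_0}$ different logics, all of them C-Post complete.
\end{proof}

The same argument shows that the maximal logics constructed in \cite[Theorem 3.1]{GMO} are themselves neighborhood complete. The operations used there act on the finite and cofinite sets, and take the value $\omega$ except possibly at $\emptyset$, $\omega$, the singletons, their complements, and the segments $\{0,\dots,n\}$. Extend such an operation to $\wp(\omega)$ by giving it the value $\omega$ at every infinite and coinfinite $X$. For such an $X$ and large $m$, the set $h_m(X)$ has two members, two non-members, and a non-member below a member, so it is none of the exceptional sets. Therefore \eqref{commute} holds for the extended operation. By the induction in Claim \ref{instance}, a formula refuted in the resulting frame is already refuted in the finite--cofinite subalgebra, so the two have the same logic.

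\end{document}
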